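\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{hypo}[theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\Am}{\mathbb A}
\newcommand{\Cm}{\mathbb C}
\newcommand{\Fm}{\mathbb F}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Qm}{\mathbb Q}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\GC}{\mathcal G}
\newcommand{\MC}{\mathcal M}
\newcommand{\OC}{\mathcal O}
\newcommand{\VC}{\mathcal V}
\newcommand{\mf}{\mathfrak m}
\newcommand{\Zl}{\overline{\Zm}_l}
\newcommand{\Ql}{\overline{\Qm}_l}
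\newcommand{\Xb}{\overline X}
\newcommand{\rhom}{\overline\rho_{\mf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Exact criteria for torsion]{Exact criteria for torsion in the cohomology of Kottwitz--Harris--Taylor Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer proved that the cohomology of a Kottwitz--Harris--Taylor Shimura variety is torsion free after localization at a maximal ideal whose Satake parameters at one place contain no pair $\{\alpha,q\alpha\}$. We obtain necessary and sufficient conditions when the local invariants of the underlying division algebra, of degree $d$, lie in $\{0,\pm 1/d\}$. In each degree, we determine the ideal of spherical Hecke operators that kill the torsion at all levels. For $l$ outside an explicit finite set, we also determine the mod $l$ Galois representations attached to torsion classes in $H^2$. For surfaces, this decides exactly which localizations are torsion free at all levels. The answer depends on the signs of the local invariants.
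\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Boy}, P.~Boyer studies the cohomology of a Kottwitz--Harris--Taylor Shimura variety $X_K$, of level $K$ and dimension $d-1$, attached to a division algebra $B$ of degree $d$ over a CM field $F$. The coefficients are a local system $V_{\xi,\Zl}$ coming from an algebraic representation $\xi$. By a \emph{segment of length $s$} at a place $v$ we mean a multiset $\{\alpha,q_v\alpha,\dots,q_v^{s-1}\alpha\}$. His main theorem says that the localizations $H^i(X_K,V_{\xi,\Zl})_\mf$ are torsion free as soon as the Satake parameters of $\mf$ at one place contain no segment of length $2$. He also shows that torsion far from the middle degree forces long segments and, improving on \cite{EG}, that there is no torsion when the Galois representation $\rhom$ has large image. These results have been extended in two directions.
\begin{itemize}
\item Criteria on the Satake parameters are now known for wide classes of Shimura varieties \cite{CS,HL,YZ}, and there are quantitative versions \cite{AHTW}.
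\item For irreducible $\rhom$, Koshikawa \cite{Kos} proves vanishing in a range of degrees, and Boyer \cite{BoyIrr} proves freeness when $[F(\zeta_l):F]>d$.
\end{itemize}

All these conditions are only sufficient, and characteristic zero suggests that they could be far from necessary. There is no endoscopy on these varieties. If $d$ is prime, only characters contribute to the rational cohomology outside the middle degree \cite{Clo}, and their Satake parameters form a single segment of length $d$. The examples of torsion in the introduction of \cite{Boy} come from $H^0$ and have these same parameters; see \cite{BoyCon} for further constructions.

In this paper we prove necessary and sufficient conditions. We assume that $d\geq3$ and that \emph{the local invariants of $B$ lie in $\{0,\pm1/d\}$}. For the algebras of \cite{Boy} this is automatic when $d=3,4,6$. Let $\Sigma$ be the set of places of $F$ with invariant $1/d$, and let $c$ be complex conjugation. The first theorem concerns Satake parameters. The set $\Spl$, defined in \ref{defi-good}, contains all the places used in \cite{Boy}.

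\begin{theoA}
Let $Q\subset\Spl$ be finite, with $Q\cap Q^c=\emptyset$, and let $T$ be a polynomial with integer coefficients in the Hecke operators $T_{v,i}$, $v\in Q$. Let $2\leq s\leq d-1$ and $n\in\{d+1-s,\ d-2+s\}$. With $K$ ranging over the levels that are maximal at $Q$, the following are equivalent.
\begin{itemize}
\item[(i)] As a function of the complex Satake parameters $(S_v)_{v\in Q}$, the operator $T$ vanishes whenever every $S_v$ contains a segment of length $s$.
\item[(ii)] $T$ kills the torsion of $H^n(X_K,V_{\xi,\Zl})$ for all $K$, all $\xi$ and all $l$ prime to $Q$.
\item[(iii)] For infinitely many $l$, $T$ kills the torsion of $H^n(X_K,\Zm_l)$ for all $K$.
\end{itemize}
\end{theoA}

As $s$ varies, $n$ covers all the degrees $2\leq n\leq 2d-3$ in which $H^n(X_K,\Zm_l)$ can have torsion. For $Q=\{v\}$ and Satake parameters $\lambda_1,\dots,\lambda_d$, the annihilator in $\Zm[1/q_v][T_{v,1},\dots,T_{v,d}]$ of all this torsion is thus the principal ideal generated by
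$$\Delta_v=\prod_{a\neq b}(\lambda_a-q_v\lambda_b).$$
Boyer's theorem says that the torsion disappears when $\Delta_v$ is inverted. By Theorem A, $\Delta_v$ itself kills the torsion, and only its multiples do.

The second theorem concerns $\rhom$. Let $\omega$ be the mod $l$ cyclotomic character.

\begin{theoB}
Suppose that $[F(\zeta_l):F]>d$ and that $l\nmid q_w(q_w^d-1)$ for all $w\in\Sigma$. For a system $\mf$ of mod $l$ Hecke eigenvalues, the following are equivalent.
\begin{itemize}
\item[(i)] $H^2(X_K,V_{\xi,\Zl})_\mf$ has nonzero torsion for some $K$ and some $\xi$.
\item[(ii)] $H^2(X_K,\Zl)_\mf$ has nonzero torsion for some $K$.
\item[(iii)] There are characters $\chi,\eta$ of $G_F$ such that
$$\rhom\simeq\chi\otimes(\eta\oplus\omega^{-1}\oplus\dots\oplus\omega^{1-d})$$
and $\eta$ is trivial on the decomposition group at every $w\in\Sigma$.
\end{itemize}
\end{theoB}

For such $l$ this has the following consequences.
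\begin{itemize}
\item If $d=3$, the cohomology localized at $\mf$ is torsion free in all degrees, levels and weights if and only if neither $\rhom$ nor $\rhom^{\,c}$ satisfies (iii); see Corollary \ref{coro-surface}. When $|\Sigma|\geq2$, this gives freeness for some $\mf$ that have a segment of length $2$ at every place and whose $\rhom$ is a sum of characters. None of the criteria above applies to them.
\item There are $\mf$ that occur in $H^1(X_K,\overline\Fm_l)$ but do not occur in $H^{2d-3}(X_{K'},\overline\Fm_l)$ for any $K'$. So the hypothetical mod $l$ Lefschetz isomorphisms discussed in \cite[Remark 1.6]{Kos} do not exist in general.
\end{itemize}

The main work is the construction of torsion classes. We start from a theta lift on the unitary group of a hermitian space and move it, modulo $l$, to the group attached to $B$, ramifying one place at a time. The steps alternate between Drinfeld uniformization and supersingular reduction, a pattern taken from the work of Ribet \cite{Rib} and Bertolini--Darmon \cite{BD} on Shimura curves. Thorne \cite{Tho} used uniformization and the vanishing of mod $l$ cohomology to rule out subrepresentations of spaces of automorphic forms; we use the same link in the opposite direction. This produces classes in $H^1(X_K,\overline\Fm_l)$, and Theorem A is proved by taking their cup products.

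Some questions remain open. Theorem B omits finitely many $l$, and we do not classify the eigensystems of torsion classes in degrees $2<n<2d-3$. In those degrees Theorem A determines the annihilator, but it does not say that each individual multiset containing a segment of length $s$ is attained. For other local invariants we only obtain the implication (i)$\Rightarrow$(ii) of Theorem A, whose proof does not use the hypothesis on $B$.

\tableofcontents

\section{Geometry of the unitary Shimura varieties}

Let $F$ be a CM field with maximal totally real subfield $F^+$, and fix $\tau:F\hookrightarrow\Cm$. We do not assume that $F$ contains an imaginary quadratic field. We write $\Am^\infty$ for the finite adeles of $F^+$. For a finite place $v$ of $F$, the symbols $\OC_v$, $\varpi_v$, $q_v$ have their usual meaning, and $\Frob_v$ is a geometric Frobenius. We call $v$ \emph{split} if $v\neq v^c$. Almost all places of degree one are split.

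Let $B$ be a central simple $F$-algebra of degree $d\geq 3$ with a positive involution $*$ of the second kind, and let $\beta\in B^\times$ satisfy $\beta^*=-\beta$. The automorphisms of the left $B$-module $B$ that preserve the form $\mathrm{tr}(x\beta y^*)$ make up a unitary group $U\subset(B^{op})^\times$ over $F^+$. We only consider groups that are compact at the real places other than $\tau$. We call $U$ \emph{definite} if its signature at $\tau$ is $(0,d)$ and \emph{indefinite} if it is $(1,d-1)$. At a split place, $U(F_v^+)=(B_v^{op})^\times$. If $B_v$ is split, this group is $GL(N_v)$, where $N_v$ is the simple left $B_v^{op}$-module; $N_{v^c}$ is dual to $N_v$. Local invariants are normalized so that the endomorphism algebra of a one-dimensional formal module of height $d$ has invariant $1/d$.

\begin{hypo}
The group $U$ is indefinite, and there is a finite set $\Sigma\neq\emptyset$ of split places such that $B$ has invariant $1/d$ on $\Sigma$, $-1/d$ on $\Sigma^c$ and $0$ elsewhere.
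\end{hypo}

\begin{nota}
For a finite set $R$ of split places with $R\cap R^c=\emptyset$, let $U_R$ be the inner form of $U$ such that
\begin{itemize}
\item its algebra has invariant $1/d$ on $R$, $-1/d$ on $R^c$ and $0$ elsewhere;
\item it agrees with $U$ at the finite places of $F^+$ that do not split in $F$;
\item it is indefinite if $|R|\equiv|\Sigma| \pmod 2$, and definite otherwise.
\end{itemize}
It exists and is unique by the Hasse principle, cf.\ \cite[\S I.7]{HT}. Thus $U_\Sigma=U$, and $U_\emptyset$ is the unitary group of a hermitian space. We write $SU_R$ for the derived group.
\end{nota}

A \emph{level} is a sufficiently small compact open subgroup $K\subset U_R(\Am^\infty)$; in particular it is neat. If $U_R$ is definite, $X_{R,K}$ is the finite set $U_R(F^+)\backslash U_R(\Am^\infty)/K$. If $U_R$ is indefinite, $X_{R,K}$ is the canonical model over $F$ of the ball quotient
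$$U_R(F^+)\backslash\bigl(\mathbb B^{d-1}\times U_R(\Am^\infty)/K\bigr).$$
It is projective unless $R=\emptyset$ and $F^+=\Qm$. We put $X_K=X_{\Sigma,K}$. Cohomology is always taken over an algebraic closure.

The profinite group $\CC=U(1)(F^+)\backslash U(1)(\Am^\infty)$ acts on $X_{R,K}$ through the centre of $U_R$. In the indefinite case, the determinant identifies the set of geometric components with $\CC/\det K$. We normalize class field theory so that $\Frob_v$ corresponds to $\varpi_v^{-1}$. The map $x\mapsto x/x^c$ on ideles then gives a surjection $r:G_F\to\CC$, through which $G_F$ acts on the components.

\begin{nota}
If $K$ is maximal at a split place $v\notin R\cup R^c$, let $T_{v,i}$ be the double coset of $\diag(\varpi_v^{-1},\dots,\varpi_v^{-1},1,\dots,1)\in GL(N_v)$, with $i$ entries $\varpi_v^{-1}$. Put
$$P_v(Y)=\sum_{i=0}^d(-1)^iq_v^{i(i-1)/2}T_{v,i}Y^{d-i}.$$
The \emph{Satake parameters} are the roots of $P_v$. Since $T_{v^c,i}T_{v,d}=T_{v,d-i}$, those at $v^c$ are obtained from those at $v$ by $\lambda\mapsto q_v^{d-1}/\lambda$.
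\end{nota}

\begin{rema}
This is the normalization of \cite{Kos}; the operator $T_{v,i}$ of \cite{Boy} is our $T_{v^c,i}$. Over $\Cm$, the Shimura varieties of the similitude group used in \cite{Boy,HT} are finite disjoint unions of varieties $X_K$, compatibly with the local systems and the $T_{v,i}$. So Theorems A and B hold for them as well.
\end{rema}

\begin{defi}\label{defi-good}
Let $\Spl$ be the set of places $v\notin\Sigma\cup\Sigma^c$ whose residue characteristic splits in an imaginary quadratic subfield of $F$, or splits completely in $F$. A split place $u\notin R\cup R^c$ above $p$ is \emph{good} for $K$ if $K$ is maximal at $u$ and one of the following holds:
\begin{itemize}
\item $u\in\Spl$;
\item $u$ has degree one, $p$ is odd and unramified in $F$, and $K$ is hyperspecial above $p$.
\end{itemize}
For a given $K$, almost all places of degree one are good.
\end{defi}

For the rest of this section $U_R$ is indefinite and $u\mid p$ is good for $K$. Put $q=q_u$ and $X=X_{R,K}$, and write $B$ for the algebra of $U_R$. We make $X$ into a moduli space by the device of \cite{RSZ}. Choose a CM type not containing $\tau$, induced from an imaginary quadratic subfield in which $p$ splits if there is one. The PEL group of the $F\times B$-module $F\oplus B$ is the product of $U_R$ and a torus. Its moduli space \cite[\S5]{Kot} classifies pairs $(A_0,A)$, where $A_0$ has the chosen CM type and the $\tau$-part of $\Lie A$ has rank $d$. Fixing $A_0$ gives a smooth model of $X$ over the completed maximal unramified extension of $\OC_u$.

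On this model $A[u^\infty]=\GC^d$, where $\GC$ is a one-dimensional Barsotti--Tate $\OC_u$-module of height $d$. The $u^c$-part of $A[p^\infty]$ is dual to $\GC^d$, and the remaining factors are isoclinic and rigid. So the geometry is governed by $\GC$, as in \cite[\S III.4]{HT}. Let $\Xb$ be the special fibre. Let $\Xb^{\geq h}$ and $\Xb^{=h}$ be the loci where the connected part of $\GC$ has height $\geq h$ and $h$; they are smooth of pure dimension $d-h$. We use the following standard facts.

\begin{itemize}
\item[(G1)] The correspondence $T_{u,i}$ extends to the scheme $\mathcal Y_i$ of isogenies of $\GC$ with kernel $H\subset\GC[\varpi_u]$ of order $q^i$. The projections $p_1(x,H)=x$ and $p_2(x,H)=x/H$ are finite and flat.

\item[(G2)] If $X$ is projective, $\Xb^{\geq h+1}$ is an ample divisor in $\Xb^{\geq h}$. Indeed it is cut out by a Hasse invariant \cite{Ito}, a section of a power of $(\Lie\GC)^\vee$, and the Hodge bundle is a positive power of $(\Lie\GC)^\vee$ up to torsion. If $X$ is not projective, the cusps are ordinary. Then the same holds for $h\geq2$, and $\Xb^{\geq2}$ is the support of an ample divisor on the minimal compactification \cite{Lan}.

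\item[(G3)] The supersingular locus $\Xb^{=d}$ is $X_{R\cup\{u^c\},K'}$, where $K'$ is maximal compact at $u$ and agrees with $K$ elsewhere. This is compatible with the action of $U_R(\Am^{\infty,p})$ \cite[Theorem 6.30]{RZ}. The place $u^c$ appears because $\mathrm{End}^0_B(A)$, which plays the role of $B^{op}$, has invariant $1/d$ at $u$.

\item[(G4)] For $l\neq p$, nearby cycles compute the $l$-power torsion cohomology of the generic fibres of these models. This is proper base change in the projective case, and \cite{LS} otherwise. So $X$ and $\Xb$ have the same cohomology, and for $\mathcal Y_i$ there is a compatible specialization map from the cohomology of the special fibre to that of the generic fibre.
\end{itemize}

\begin{nota}
On $\Xb$, let $\varphi(x)$ be the quotient of $x$ by the kernel of the $q$-Frobenius $\Fr$ of $\GC$. Let $\langle u\rangle(x)=x/\GC[\varpi_u]$, so that $\langle u\rangle^*=T_{u,d}$. Put $\phi=\varphi^d\circ\langle u\rangle^{-1}$. For $\sigma\in G_F$, let
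$$\Phi_\sigma=\sigma^d\cdot r(\sigma)^{-1}$$
act on the cohomology of $X$, with $r(\sigma)$ acting through the centre.
\end{nota}

\begin{lemm}\label{lem-frob}
Given $K$, for almost all $u$ of degree one we have $\varphi^*=\Frob_u$, and hence $\phi^*=\Phi_{\Frob_u}$.
\end{lemm}

\begin{proof}
For almost all $u$ the model comes from a spreading out of $X/F$, so $\Xb$ is defined over $\Fm_p$. It is enough to compare its Frobenius endomorphism with $\varphi$ at a closed point $x$ of the dense open subset $\Xb^{=1}$. The lift of $x$ with $\GC=\mu_{p^\infty}\times(\Qm_p/\Zm_p)^{d-1}$ is a special point. Its Hodge cocharacter acts by homotheties on the first factor and trivially on the second. By the reciprocity law of the canonical model, Frobenius sends this point to its quotient by $\mu_p$, which reduces to $\varphi(x)$.
\end{proof}

\begin{lemm}\label{lem-lef}
Let $Z\to\Xb$ be finite and flat, and let $Z'$ be the preimage of the curve $\Xb^{\geq d-1}$. Then $H^1(Z,\Fm_l)\to H^1(Z',\Fm_l)$ is injective.
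\end{lemm}

\begin{proof}
A nontrivial $\Fm_l$-torsor over a connected scheme is connected. So it suffices to show the following: if $h\leq d-2$ and $W$ is connected, finite and flat over $\Xb^{\geq h}$, then the preimage $W'$ of $\Xb^{\geq h+1}$ is connected and nonempty.

Let $W_1\subset W$ be irreducible and closed. By ampleness, $W_1\cap W'$ is nonempty if $\dim W_1\geq1$ and connected if $\dim W_1\geq2$. (In the non-projective case, apply this to the normalization, in the function field of $W_1$, of the closure of its image in the minimal compactification.) Now $W$ is Cohen--Macaulay of dimension $d-h\geq2$. By \cite{Har}, any two of its irreducible components are joined by a chain of components in which consecutive ones meet in dimension $d-h-1\geq1$. Hence $W'$ is connected.
\end{proof}

\section{Minimal automorphic representations}

Put $k=\overline\Fm_l$ and fix $\Ql\simeq\Cm$. In this section $\omega$ has order $>d$.

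An \emph{eigensystem} $\mf$ assigns values in $k$ to the $T_{v,i}$, for almost all $v$ of degree one, subject to the relations between $v$ and $v^c$. We identify two eigensystems that agree almost everywhere. Localization at $\mf$, that is, passage to the generalized eigenspace, is exact on the Hecke modules of finite type that we meet. Let $S_\mf(v)$ be the multiset of Satake parameters of $\mf$. For a semisimple representation $\rho$ of $G_F$, we write $\rhom\simeq\rho$ if $S_\mf(v)$ is the multiset of eigenvalues of $\rho(\Frob_v)$ for almost all $v$ of degree one. By Chebotarev's theorem, restricting to these places loses nothing compared with \cite{Boy}. The relations between $v$ and $v^c$ say that $\rho^c\simeq\rho^\vee\otimes\omega^{1-d}$.

\begin{defi}
For characters $\chi,\eta:G_F\to k^\times$, put
$$\rho(\chi,\eta)=\chi\otimes(\eta\oplus\omega^{-1}\oplus\dots\oplus\omega^{1-d}).$$
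We call $\mf$ \emph{abelian} if $\rhom\simeq\rho(\chi,1)$ for some $\chi$. We call $\mf$ \emph{minimal} if $\rhom\simeq\rho(\chi,\eta)$ for some $\chi,\eta$ and $\mf$ is not abelian.
\end{defi}

A character $\chi$ of $G_F$ factors through $r$ if and only if $\chi\chi^c=1$. Indeed, such a character is trivial on norms, on principal ideles and at infinity, and these generate the ideles of $F^+$. By the Grunwald--Wang theorem, we can prescribe the components $\chi_v:F_v^\times\to k^\times$ of such a character at finitely many split places, no two of them conjugate.

\begin{lemm}\label{lem-min}
\textup{(a)} The abelian eigensystems are those of the functions $\chi\circ\det$, where $\chi$ is a character of $\CC$.

\textup{(b)} The minimal eigensystems correspond bijectively to the pairs $(\chi,\eta)$ with
\begin{equation}\label{eq-pol}
\chi\chi^c=\omega,\qquad \eta\eta^c=\omega^{-d}.
\end{equation}

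\textup{(c)} If $\mf$ is minimal, there are infinitely many $v$ of degree one for which $S_\mf(v)$ is not a segment of length $d$.
\end{lemm}

\begin{proof}
We have $\rho(\chi,\omega^{-d})=\rho(\chi\omega^{-1},1)$ and
$$\rho(\chi,\eta)^\vee\otimes\omega^{1-d}=\rho(\chi^{-1}\omega,\eta^{-1}\omega^{-d}).$$
Since $\omega$ has order $>d$, the representation $\rho(\chi,1)$ determines $\chi$. So it comes from an eigensystem exactly when $\chi\chi^c=1$, which gives (a).

Suppose that, for every $\sigma$, the eigenvalues of $\rho(\chi,\eta)(\sigma)$ form a geometric progression of ratio $\omega(\sigma)$. Taking $\sigma\in\ker\omega$ shows that $\eta$ is a power of $\omega$. Taking $\sigma$ such that $\omega(\sigma)$ generates the image of $\omega$ then gives $\eta\in\{1,\omega^{-d}\}$. This proves (c). It also shows that a pair satisfying \eqref{eq-pol} defines a minimal eigensystem.

Finally, in a cyclic group of order $>d$, two distinct progressions of length $d-1$, with ratio the same generator, can lie in a set of $d$ elements only if they differ by one step. So a minimal $\mf$ determines $\chi$, hence $\eta$, and \eqref{eq-pol} follows from the formula for the dual.
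\end{proof}

\begin{nota}
Let $v\nmid l$ be a split place, and let $\chi_v,\eta_v$ be smooth characters of $F_v^\times$ with values in a ring $\Lambda$. Let $I(\chi_v,\eta_v)$ be the module of locally constant functions $f:N_v\smallsetminus\{0\}\to\Lambda$ such that $f(a^{-1}x)=\eta_v(a)f(x)$ for $a\in F_v^\times$. The group $GL(N_v)$ acts by
$$(gf)(x)=\chi_v(\det g)f(g^{-1}x).$$
For $\Lambda=k$, let $J_v=I(1,1)/k$ be the space of locally constant functions on the set $\Pm(N_v)$ of lines, modulo constants.
\end{nota}

We use three properties of these modules.
\begin{itemize}
\item If $\chi_v$ and $\eta_v$ are unramified, the Satake parameters of $I(\chi_v,\eta_v)$ are
$$\chi_v(\varpi_v^{-1})\cdot\{\eta_v(\varpi_v^{-1}),q_v,\dots,q_v^{d-1}\}.$$
\item The module $I(\chi_v,\eta_v)$ is cyclic under $SL(N_v)$. A generator is the function equal to $1$ on a ball in an affine hyperplane and to $0$ off the cone over this ball, because its translates give arbitrarily small balls around every point.
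\item If $\Lambda=k$ and $l\nmid|GL_d(\Fm_{q_v})|$, then $J_v$ is irreducible, and so is $I(\chi_v,\eta_v)$ for $\eta_v\neq1,\omega^{-d}$, as in characteristic zero \cite{MS}.
\end{itemize}

Put $\epsilon(R)=1$ if $U_R$ is indefinite and $\epsilon(R)=0$ if it is definite. We say that a Hecke character $\mu$ of $F$ has \emph{weight one} if its restriction to the ideles of $F^+$ is the quadratic character of $F/F^+$ and its archimedean components are $(z/|z|)^{\pm1}$. Such characters exist.

\begin{theo}[theta lifts from $U(1)$]\label{theo-theta}
Let $\mu$ have weight one, put $\lambda=\mu|\cdot|^{-1/2}$, and let $\zeta$ be a complex character of $\CC$. Then $\varinjlim_K H^{\epsilon(\emptyset)}(X_{\emptyset,K},\Cm)$ contains an irreducible representation of $U_\emptyset(\Am^\infty)$ whose component at every split place $v$ is $I(\lambda_v,\zeta_v\lambda_v^{-d})$.
\end{theo}

\begin{proof}
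These components are the $\zeta_v$-coinvariants of the local Weil representations defined by $\mu$. The indefinite case is \cite[Theorem 1.1 and Appendix D]{Liu}.

In the definite case, choose the signs of a skew-hermitian line so that, at each real place, the Gaussian vector of the Weil representation is invariant under $U(d)$. This is possible because $\mu$ has weight one. The resulting theta series are functions on $U_\emptyset(F^+)\backslash U_\emptyset(\Am^\infty)$. By the Rallis inner product formula \cite{Li}, the squared norm of their $\zeta$-component is an Euler product, which converges absolutely since $d>2$. Each local factor is nonzero for a suitable vector, because the hermitian space is isotropic at every finite place, so that the local lift is in the stable range.
\end{proof}

\section{Reminders on Drinfeld uniformization}\label{sec-unif}

In this section $U_R$ is definite, and $w\notin R\cup R^c$ is a split place prime to $l$. Then $U_{R\cup\{w\}}$ is indefinite, and its component at $w$ is the unit group of a division algebra $D$. Let $D^1$ be the kernel of the reduced norm, $W_w$ the Weil group, and $\Cm_w$ a completed algebraic closure of $F_w$. Drinfeld's space $\Omega$ is the space of injective $F_w$-linear maps $x:N_w\to\Cm_w$, up to scalars. In moduli terms, $x$ is the projection from the covariant Dieudonn\'e module to the Lie algebra.

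\begin{theo}[{\cite[Theorem 6.50]{RZ}, \cite{Var}, \cite{BZ}}]\label{theo-unif}
Let $(\MC_{K_w})_{K_w\subset D^\times}$ be the Drinfeld tower. For $K=K_wK^w$ there are isomorphisms over $\Cm_w$
$$X_{R\cup\{w\},K}^{an}\simeq U_R(F^+)\backslash\bigl(\MC_{K_w}\times U_R(\Am^{\infty,w})/K^w\bigr),$$
compatible with the actions of $U_R(\Am^{\infty,w})$, $D^\times$ and $W_w$. If $K_w\supset D^1$, then
$$\MC_{K_w}=\Omega\times F_w^\times/\Nrd K_w.$$
On $\Omega$, the groups $GL(N_w)$ and $W_w$ act naturally and $D^\times$ acts trivially. On the second factor the three groups act through $\det$, $r$ and $\Nrd$ respectively.
\end{theo}

In particular, for $\sigma\in W_w$ the operator $\Phi_\sigma$ acts as $\sigma^d$ on $\Omega$ and trivially on the second factor.

\begin{theo}[\cite{SS}]\label{theo-SS}
For $0\leq j\leq d-1$ there is a generalized Steinberg module $J^{(j)}$ over $\Zm$ such that, compatibly in $m$,
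$$H^j(\Omega,\Zm/l^m)=\Hom(J^{(j)},\Zm/l^m)(-j).$$
For $0<j<d-1$, the irreducible representation $J^{(j)}\otimes\Cm$ of $SL(N_w)$ is neither trivial nor Steinberg. Moreover $J^{(1)}\otimes k=J_w$. Thus $H^1(\Omega,\mu_l)$ is the space of $\Fm_l$-valued measures of total mass zero on $\Pm(N_w)$, and $\delta_a-\delta_b$ is the Kummer class of $x\mapsto x(a)/x(b)$.
\end{theo}

\begin{lemm}\label{lem-D1}
Let $K_w$ be a pro-$p$ open normal subgroup of $\OC_D^\times$, where $w\mid p$. Then $D^1$ acts trivially on $H^i(\MC_{K_w},\Fm_l)$ for $i\leq1$.
\end{lemm}

\begin{proof}
The Drinfeld and Lubin--Tate towers have the same compactly supported cohomology \cite{FGL}. By Poincar\'e duality we may therefore consider the Lubin--Tate tower. Its $\Zl$-cohomology is torsion free \cite{BoyLT}, so we may work over $\Ql$. By \cite[Th\'eor\`eme 2.3.5]{BoyInv}, the representation of $D^\times$ corresponding to $\mathrm{St}_t(\pi)$, with $t\mid d$ and $\pi$ cuspidal, occurs only in degrees $\geq d-t$. In degree $\leq1$ this forces $t=d$, because $d\geq3$. The representation is then a character.
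\end{proof}

When $K_w\supset D^1$, we write $\gamma|_\Omega$ for the pullback of a class $\gamma$ to $\Omega\times\{1\}\times\{1\}$.

\begin{lemm}\label{lem-integral}
Let $K_w\supset D^1$ and $0<j<d-1$. If $\gamma\in H^j(X_{R\cup\{w\},K},\Fm_l)$ lifts to $\Zm_l$-cohomology, then $\gamma|_\Omega=0$.
\end{lemm}

\begin{proof}
A lift gives a linear form $J^{(j)}\to\Zm_l$ that is invariant under the cocompact lattice $\Gamma=SU_R(F^+)\cap K^w$ of $SL(N_w)$. If this form were nonzero, $J^{(j)}\otimes\Cm$ would have nonzero $\Gamma$-coinvariants, so it would embed in $L^2(\Gamma\backslash SL(N_w))$. But it is not unitarizable \cite[Chapter XI, \S4]{BW}.
\end{proof}

\begin{lemm}\label{lem-res}
Let $1\leq j\leq d-1$. There are a linear form $\Res$ on $H^j(\Omega,\Fm_l)$ and a nonzero element $b\in J_w^{\otimes j}$ such that, for all $m_1,\dots,m_j\in H^1(\Omega,\Fm_l)$,
$$\Res(m_1\cup\dots\cup m_j)=(m_1\otimes\dots\otimes m_j)(b).$$
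\end{lemm}

\begin{proof}
Take a basis $e_0,\dots,e_{d-1}$ of $N_w$, and let $A\subset\Omega$ be the product of circles $|x(e_i)/x(e_0)|=|\varpi_w|^{i/d}$. Its cohomology is the exterior algebra on the Kummer classes $t_i$ of $x(e_i)/x(e_0)$, for $1\leq i\leq d-1$.

For $a=\sum a_ie_i\neq0$, a single term $a_ix(e_i)$ of $x(a)$ is dominant on $A$. The ratio $x(a)/a_ix(e_i)$ is a principal unit, hence an $l$-th power. The dominant index partitions $\Pm(N_w)$ into nonempty compact open sets $C_0,\dots,C_{d-1}$, and a measure $m$ restricts on $A$ to $\sum_{i\geq1}m(C_i)t_i$. Let $\Res$ be the coefficient of $t_1\cup\dots\cup t_j$, and let $b$ be the antisymmetrization of $1_{C_1}\otimes\dots\otimes1_{C_j}$. Then $b\neq0$, because $1_{C_1},\dots,1_{C_j}$ are linearly independent modulo constants.
\end{proof}

\section{Localized cohomology}

We begin with a sharper form of the argument of \cite{Boy}. It gives an identity between operators, where \cite{Boy} gives a constraint on eigenvalues.

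\begin{prop}\label{prop-relation}
Let $U_R$ be indefinite, let $u\nmid l$ be good for $K$, and let $1\leq j\leq d-2$. Let $\VC$ be the local system attached to a finite $\Zm_l[K_l]$-module. If $X_{R,K}$ is not projective, assume that $j=1$ and $\VC=\Fm_l$. Then, over the commutative ring of endomorphisms of $H^j(X_{R,K},\VC)$ generated by $\varphi^*$ and the $T_{u,i}$, the polynomial $P_u(Y)$ is divisible by
$$\prod_{a=0}^{d-j-1}(Y-q_u^a\varphi^*).$$
\end{prop}

\begin{proof}
Put $h=d-j$ and $q=q_u$. By (G2) and the weak Lefschetz theorem, or by Lemma \ref{lem-lef} in the non-projective case, $H^j(\Xb,\VC)$ injects into $H^j(\Xb^{\geq h},\VC)$. This map commutes with $\varphi^*$. It commutes with the $T_{u,i}$ because the trace of a finite flat morphism commutes with base change.

A polynomial in these operators acts on $H^j(\Xb^{\geq h},\VC)$ through a morphism of sheaves $\mathrm{pr}_{1*}\mathrm{pr}_2^*\VC\to\VC$. Here the $\mathrm{pr}_i$ are the projections of a closed subscheme of $\Xb^{\geq h}\times\Xb^{\geq h}$ that is finite over the first factor. As $\VC$ is locally constant, such a morphism vanishes once it vanishes on the dense open subset $\Xb^{=h}$. So it is enough to check the commutation relations, and the vanishing of the remainder of the Euclidean division, on $\prod_x\VC_x$, where $x$ runs over the closed points of $\Xb^{=h}$.

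At such a point $\GC_x=\GC_x^0\times\GC_x^{et}$. Let $T_b^{et}$ be the sum over the quotients by the submodules $H'\subset\GC_x^{et}[\varpi_u]$ of order $q^b$. These operators commute with each other and with $\varphi^*$. Lift $x$ to characteristic zero, where the $\varpi_u$-torsion of $\GC^0\subset\GC$ becomes $\Fm_q^h\subset\Fm_q^d$. A subspace $H\subset\Fm_q^d$ reduces to $\ker\Fr^a\times H'$, where $a=\dim(H\cap\Fm_q^h)$ and $H'$ is the image of $H$ in $\GC^{et}$. Counting the $H$ with given $a$ and $H'$ gives
$$T_{u,i}=\sum_{a+b=i}\binom{h}{a}_{\!q}\,q^{(h-a)b}\,(\varphi^*)^a\,T_b^{et}.$$
By the $q$-binomial theorem this is the identity
$$P_u(Y)=\prod_{a=0}^{h-1}(Y-q^a\varphi^*)\cdot\sum_{b=0}^{j}(-1)^bq^{hb+b(b-1)/2}\,T_b^{et}\,Y^{j-b}.\qedhere$$
\end{proof}

For the rest of this section, $l$ satisfies the hypotheses of Theorem B. The group theory in the next proof is taken from \cite[\S3]{Kos}.

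\begin{prop}\label{prop-galois}
Let $U_R$ be indefinite and suppose that $H=H^1(X_{R,K},k)_\mf$ is nonzero. Then $\mf$ is abelian or minimal. If $\mf$ is minimal, attached to $(\chi,\eta)$, then for each $\sigma\in G_F$ the only eigenvalue of $\Phi_\sigma$ on $H$ is $\eta^c(\sigma)$.
\end{prop}

\begin{proof}
The group $\CC$ acts through a finite quotient generated by the $T_{u,d}$, so it has a single generalized eigencharacter $\zeta$ on $H$. Let $\theta$ be an irreducible $G_F$-subquotient of $H$. By Lemma \ref{lem-frob} and Proposition \ref{prop-relation}, for almost all $u$ of degree one and every eigenvalue $\alpha$ of $\theta(\Frob_u)$,
$$\{\alpha,q_u\alpha,\dots,q_u^{d-2}\alpha\}\subset S_\mf(u).$$
If $q_u\equiv1\pmod l$, then $\alpha$ has multiplicity at least $d-1>d/2$ in $S_\mf(u)$, so it is unique. Hence every element of $\theta(\ker\omega)$ has a single eigenvalue, and this group is an $l$-group modulo scalars. Its Sylow $l$-subgroup is then normal in $\theta(G_F)$, so it is trivial by irreducibility. Thus $\theta(\ker\omega)$ consists of scalars. Since $G_F/\ker\omega$ is cyclic, $\theta(G_F)$ is abelian and $\theta$ is a character.

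Put $\chi=\theta\omega$ and $\eta=(\zeta\circ r)\chi^{-d}$. The product of the elements of $S_\mf(u)$ is $q_u^{d(d-1)/2}\zeta(\varpi_u^{-1})$, which determines the remaining element. We get $\rhom\simeq\rho(\chi,\eta)$. On the subquotient $\theta$, the eigenvalue of $\Phi_\sigma$ is $(\eta^{-1}\omega^{-d})(\sigma)$. We conclude by Lemma \ref{lem-min}(b).
\end{proof}

\begin{nota}
From here to the end of the proof of Proposition \ref{prop-exist}, $\mf$ is minimal, attached to $(\chi,\eta)$. We put
$$M_R=\varinjlim_K H^{\epsilon(R)}(X_{R,K},k)_\mf.$$
In the indefinite case $H^0(X_{R,K},k)_\mf=0$ for all $K$, by Lemma \ref{lem-min}(a). So in both cases the transition maps are injective and $M_R^K=H^{\epsilon(R)}(X_{R,K},k)_\mf$.
\end{nota}

We first pass from definite to indefinite groups.

\begin{prop}\label{prop-up}
Let $U_R$ be definite, and let $w\notin R\cup R^c$ be a split place with $l\nmid q_w(q_w^d-1)$. There is a $U_R(\Am^{\infty,w})$-equivariant isomorphism
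$$M_{R\cup\{w\}}\simeq\Hom_{SL(N_w)}(J_w,M_R).$$
Every class $\gamma$ on the left is fixed by $D^1$. If $\gamma$ corresponds to $\iota$, then $\gamma|_\Omega$ is the measure $f\mapsto\iota(f)(1)$. If $M_{R\cup\{w\}}\neq0$, then $\eta_w=1$.
\end{prop}

\begin{proof}
We use the Hochschild--Serre spectral sequence for the action of $U_R(F^+)$ in Theorem \ref{theo-unif}, with coefficients in $\Fm_l$, and then extend scalars to $k$. The pro-order of $D^1$ is prime to $l$. So Lemma \ref{lem-D1} shows that $D^1$ acts trivially on $M_{R\cup\{w\}}$, and we may take $K_w\supset D^1$. We obtain an exact sequence of finite-dimensional spaces
$$0\to E^1\to M_{R\cup\{w\}}^K\to\Hom_{G'}(J_w,M_R^{K^w})(-1)\to E^2.$$
Here $G'=\det^{-1}(\Nrd K_w)\subset GL(N_w)$. The space $E^i$ is the localization at $\mf$ of the $i$-th cohomology of $U_R(F^+)$ with coefficients in the functions on $F_w^\times/\Nrd K_w\times U_R(\Am^{\infty,w})/K^w$. The third term comes from Theorem \ref{theo-SS} and Frobenius reciprocity: an equivariant family of measures $(m_g)$ corresponds to the map $\iota(f)(g)=m_g(g_wf)$.

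For $\sigma\in W_w$, the operator $\Phi_\sigma$ acts trivially on $E^1$ and $E^2$, and by $\omega(\sigma)^{-d}$ on the third term. Since $\omega^d$ is nontrivial on $W_w$, the last arrow is zero.

Suppose that $E^1\neq0$. By Proposition \ref{prop-galois}, $\eta^c$ is trivial at $w$. But $F_w^\times=U(1)(F_w^+)=F_{w^c}^\times$, so the same space $E^1$ occurs in the uniformization at $w^c$ of the varieties attached to $U_{R\cup\{w^c\}}$. Hence $\eta^c$ is also trivial at $w^c$, that is, $\eta$ is trivial at $w$. Then $\omega^{-d}=\eta\eta^c$ is trivial at $w$, a contradiction.

So the middle arrow is an isomorphism. Since $J_w$ is cyclic under $SL(N_w)$, any $SL(N_w)$-map $J_w\to M_R$ is $G'$-equivariant and lands in $M_R^{K^w}$ for $K$ small enough. Passing to the limit gives the stated isomorphism. If the two sides are nonzero, Proposition \ref{prop-galois} gives $\eta^c=\omega^{-d}$ on $W_w$, which means $\eta_w=1$.
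\end{proof}

To pass from indefinite to definite groups we use an Abel--Jacobi map on the supersingular locus. The description of its kernel follows Ihara's argument for modular curves \cite{Iha}.

\begin{prop}\label{prop-down}
Let $U_R$ be indefinite. Let $u$ be a split place of degree one above an odd prime $p\neq l$ that is unramified in $F$, and let $K_p$ be a hyperspecial subgroup above $p$. There is a $U_R(\Am^{\infty,p})$-equivariant map
$$\partial_u:\{\gamma\in M_R^{K_p}:\ \phi^*\gamma=\gamma\}\longrightarrow M_{R\cup\{u^c\}}$$
whose kernel consists of $SL(N_u)$-invariant vectors.
\end{prop}

\begin{proof}
Work at a level $K_pK^p$. Since $H^0(\Xb,k)_\mf=0$, there is an exact sequence
$$0\to H^0(\Xb^{=d},k)_\mf\to H^1(\Xb,\Xb^{=d};k)_\mf\to H^1(\Xb,k)_\mf\to0.$$
At a supersingular point $\ker\Fr^d=\GC[p]$, so $\phi$ is the identity on $\Xb^{=d}$. If $\phi^*\gamma=\gamma$, choose a lift $\tilde\gamma$ in the middle term and put $\partial_u\gamma=\phi^*\tilde\gamma-\tilde\gamma$. This does not depend on the lift, and it lies in $M_{R\cup\{u^c\}}$ by (G3).

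Suppose that $\partial_u\gamma=0$. Let $Z$ be the special fibre of $\mathcal Y_1$, and let $Z'\supset Z''$ be the preimages of $\Xb^{\geq d-1}\supset\Xb^{=d}$. The reduced scheme $Z'\smallsetminus Z''$ is the disjoint union of two open pieces.
\begin{itemize}
\item On the first, $H=\ker\Fr$, so $p_2=\varphi\circ p_1$.
\item On the second, $H$ is \'etale and $H\times\ker\Fr^{d-1}=\GC[p]$. So $\varphi^{d-1}\circ p_2=\langle u\rangle\circ p_1$, and therefore $\phi\circ p_2=\varphi\circ p_1$.
\end{itemize}
The group $H^1(Z',Z'';k)$ is the direct sum of the $H^1_c$ of the two pieces. As $\phi^*\tilde\gamma=\tilde\gamma$, we get $p_2^*\tilde\gamma=p_1^*\varphi^*\tilde\gamma$ in this group. Hence $p_2^*\gamma=p_1^*\varphi^*\gamma$ on $Z'$. The same equality holds on $Z$ by Lemma \ref{lem-lef}, and on the generic fibre by (G4).

In $M_R$ this reads $g\gamma=\varphi^*\gamma$, where $g=\diag(p^{-1},1,\dots,1)$. Now $\varphi^*$ induces an automorphism of $\ker\partial_u$, and $g$ and $GL_d(\OC_u)$ generate $GL(N_u)$. So $\ker\partial_u$ is a representation of $GL(N_u)$ on which $GL_d(\OC_u)$ acts trivially. The kernel of this representation is a noncentral normal subgroup, so it contains $SL(N_u)$.
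\end{proof}

The next statement is an Ihara lemma, and it shows that $\partial_u$ is injective. The use of maximal tori in its proof is adapted from Prasad and Rapinchuk \cite{PR}.

\begin{prop}\label{prop-ihara}
For any $R$ and any split place $w\notin R\cup R^c$, the space $M_R$ has no nonzero $SL(N_w)$-invariant vector.
\end{prop}

\begin{proof}
If $U_R$ is definite, strong approximation shows that an invariant function factors through the determinant. Its eigensystems are then abelian, so it is zero. Now let $U_R$ be indefinite, and let $\gamma\in M_R^K$ be invariant under $SL(N_w)$.

\emph{Step 1: invariance at many places.} Let $L_0/F^+$ be a finite Galois extension containing $F$ such that $\Phi_\sigma$ acts trivially on $M_R^K$ for all $\sigma\in G_{L_0}$. Let $\mathcal P$ be the set of places of $F^+$ of degree one that split completely in $L_0$, with a sufficiently large finite set removed. For $u$ above a place of $\mathcal P$ we have $\phi^*\gamma=\gamma$, by Lemma \ref{lem-frob}. The function $\partial_u\gamma$ is $SL(N_w)$-invariant, so it vanishes by the definite case. Thus $SL(N_u)$ fixes $\gamma$. By smoothness, $\gamma$ is fixed by the restricted product $SU_R(\Am_{\mathcal P})$.

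\emph{Step 2: approximation in tori.} Put $e=d!\,[L_0:F^+]$, and let $\mathsf T$ be a maximal torus of $SU_R$ over $F^+$. We claim that the closure of $\mathsf T(F^+)\mathsf T(\Am_{\mathcal P})$ in $\mathsf T(\Am^\infty)$ contains all $e$-th powers. The torus splits over a field $L\supset L_0$ whose degree over $F^+$ divides $e$. Almost all places of $L$ of degree one lie above $\mathcal P$, and every ray class of $L$ contains infinitely many such places. So $\mathsf T(L)\mathsf T(\Am_{\mathcal P}\otimes L)$ is dense in $\mathsf T(\Am^\infty\otimes L)$. Taking norms from $L$ to $F^+$ proves the claim.

\emph{Step 3: invariance at every split place.} Let $v\notin R\cup R^c$ be split, let $y\in SL(N_v)$ be regular semisimple, and put $\gamma'=y^e\gamma$. We show that $\gamma'=\gamma$. Choose a level $K'=K'_vK'^v$ fixing both classes. For $g\in U_R(\Am^\infty)$, the class $\gamma$ defines a homomorphism
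$$\gamma_g:\Gamma_g=U_R(F^+)\cap gK'g^{-1}\to k,$$
and likewise for $\gamma'$. By neatness $\Gamma_g\subset SU_R(F^+)$. These homomorphisms are compatible with shrinking the level, and they satisfy
$$(h\gamma)_g=\gamma_{gh},\qquad\gamma_{\delta g}(\delta t\delta^{-1})=\gamma_g(t)\qquad\bigl(h\in U_R(\Am^\infty),\ \delta\in U_R(F^+)\bigr).$$

Let $\mathcal U$ be the set of regular elements of $SL(N_v)\cap K'_v$ that commute with $\kappa y\kappa^{-1}$ for some $\kappa\in K'_v$. It is open and nonempty. Take $t\in\Gamma_g$ with $g_v^{-1}tg_v\in\mathcal U$, and let $\mathsf T$ be its centralizer in $SU_R$. Then $\mathsf T(F_v^+)$ contains an element $g_v\kappa y\kappa^{-1}g_v^{-1}$. By Step 2 there is $\delta\in\mathsf T(F^+)$ with
$$h:=g^{-1}\delta g\in\kappa y^e\kappa^{-1}\cdot K'\cdot SU_R(\Am_{\mathcal P}).$$
By Step 1, $h\gamma=\gamma'$. Since $\delta$ commutes with $t$, we get
$$\gamma'_g(t)=\gamma_{gh}(t)=\gamma_{\delta g}(t)=\gamma_g(t).$$
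By strong approximation, these $t$ form a nonempty open subset of $\Gamma_g$ for the congruence topology. So the homomorphism $\gamma'_g-\gamma_g$ vanishes on a congruence subgroup. This holds on each of the finitely many components, so $\gamma'-\gamma$ vanishes at some smaller level. Hence $\gamma'=\gamma$ in $M_R$.

The elements $y^e$ generate a noncentral normal subgroup of $SL(N_v)$, so $SL(N_v)$ fixes $\gamma$. If $\gamma\neq0$, it follows that for almost all $v$ of degree one, $S_\mf(v)$ is the Satake parameter of a character of $GL(N_v)$. That is a segment of length $d$, which contradicts Lemma \ref{lem-min}(c).
\end{proof}

We can now transfer theta lifts. The set $Q$ below is needed only for Theorem A.

\begin{prop}\label{prop-exist}
Suppose that $\eta_w=1$ for all $w\in\Sigma$. Let $Q$ be a finite set of split places prime to $l$, disjoint from $Q^c\cup\Sigma\cup\Sigma^c$. For $R\subset\Sigma$ consider the representation
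$$\pi_R=\bigotimes_{v\in Q}I(\chi_v,\eta_v)\otimes\bigotimes_{w\in\Sigma\smallsetminus R}\bigl(J_w\otimes\chi_w\circ\det\bigr)$$
of the product of the corresponding groups $GL(N_v)$ and $GL(N_w)$. Then there is a nonzero equivariant map $\pi_R\to M_R$. In particular $M_\Sigma\neq0$.
\end{prop}

\begin{proof}
We argue by induction on $R$, starting with $R=\emptyset$. If $\mu$ has weight one, $\lambda=\mu|\cdot|^{-1/2}$ is algebraic, and its mod $l$ Galois character $\chi_0$ satisfies $\chi_0\chi_0^c=\omega$. By \eqref{eq-pol}, both $\chi/\chi_0$ and $\chi^d\eta$ factor through $r$. Twisting $\mu$ by the Teichm\"uller lift of the first, we may assume that $\chi_0=\chi$. Let $\zeta$ be the Teichm\"uller lift of the second.

Let $\tilde\pi$ be the tensor product of the $\Zl$-modules $I(\lambda_x,\zeta_x\lambda_x^{-d})$ for $x\in Q\cup\Sigma$, and let $f_0$ be a cyclic vector. Theorem \ref{theo-theta} embeds $\tilde\pi$ in $\varinjlim_K H^{\epsilon(\emptyset)}(X_{\emptyset,K},\Ql)$. Rescale the embedding so that $f_0$ goes to a primitive vector of the free module $H^{\epsilon(\emptyset)}(X_{\emptyset,K},\Zl)$, for some $K$. Then all of $\tilde\pi$ lands in integral cohomology, and the reduction of the image of $f_0$ is a nonzero eigenvector for $\mf$. This gives a nonzero map $\tilde\pi\otimes k\to M_\emptyset$. At $w\in\Sigma$ the factor of $\tilde\pi\otimes k$ is $I(\chi_w,1)$, and the map kills its constant functions by Proposition \ref{prop-ihara}. So it factors through $\pi_\emptyset$.

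Now let $\iota:\pi_R\to M_R$ be nonzero, and let $w\in\Sigma\smallsetminus R$. If $U_R$ is definite, Proposition \ref{prop-up} turns $\iota$ into a nonzero map $\pi_{R\cup\{w\}}\to M_{R\cup\{w\}}$.

Suppose that $U_R$ is indefinite, and let $K$ fix $\iota(f_0)$. By Chebotarev's theorem there is a place $u$ of degree one, above an arbitrarily large prime $p$, such that
$$\eta(\Frob_u)=\eta(\Frob_w)=1,\qquad q_u\equiv q_w\pmod l.$$
We reduce at $u^c$. By Lemma \ref{lem-frob} and Proposition \ref{prop-galois}, the only eigenvalue of $\phi^*$ on $M_R^K$ is $\eta^c(\Frob_{u^c})=1$. Since $\pi_R$ is cyclic, we may replace $\iota$ by the last nonzero map $(\phi^*-1)^m\iota$ and assume that $\phi^*\iota=\iota$. Composing with the injection $\partial_{u^c}$ gives a nonzero map $\pi_R\to M_{R\cup\{u\}}$.

The groups $U_{R\cup\{u\}}$ and $U_{R\cup\{w\}}$ are both definite. Applying Proposition \ref{prop-up} at $w$ and then at $u$, we get a nonzero map
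$$\pi_{R\cup\{w\}}\longrightarrow\Hom_{SL(N_w)}(J_w,M_{R\cup\{u\}})\simeq M_{R\cup\{u,w\}}\simeq\Hom_{SL(N_u)}(J_u,M_{R\cup\{w\}}).$$
Evaluating at a generator of $J_u$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Clearly (ii) implies (i). Assume (i). Then $H^1(X_K,V_{\xi,\Zl}\otimes k)_\mf\neq0$. Let $K'\subset K$ be a normal open subgroup that trivializes this local system. By the Hochschild--Serre spectral sequence, $\mf$ occurs in $H^0(X_{K'},k)$ or in $H^1(X_{K'},k)$. By Lemma \ref{lem-min}(a) and Proposition \ref{prop-galois}, either $\mf$ is abelian, or $\mf$ is minimal and $M_\Sigma\neq0$. In the first case (iii) holds with $\eta=1$. In the second it follows from Proposition \ref{prop-up}, applied to $R=\Sigma\smallsetminus\{w\}$ for each $w\in\Sigma$.

Assume (iii). The first Betti number of $X_K$ vanishes \cite{Clo}, so $H^1(X_K,\Fm_l)$ is the $l$-torsion of $H^2(X_K,\Zm_l)$. It is therefore enough to find $K$ with $H^1(X_K,k)_\mf\neq0$. If $\mf$ is minimal, this is Proposition \ref{prop-exist}.

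If $\mf$ is abelian, we argue as in the introduction of \cite{Boy}. Choose $K$ with $H^0(X_K,k)_\mf\neq0$ that is Iwahori at a split place $v$ with $q_v\equiv1\pmod l$. Let $K'$ be the kernel of a surjection $K\to\Zm/l$ factoring through the first diagonal entry modulo $\varpi_v$. Then $\det K'=\det K$, so the Hecke module $H^1(K/K',H^0(X_{K'},k))$ is isomorphic to $H^0(X_K,k)$. It embeds in $H^1(X_K,k)$.
\end{proof}

\begin{coro}\label{coro-surface}
Let $d=3$, and let $l$ be as in Theorem B. The groups $H^i(X_K,V_{\xi,\Zl})_\mf$ are torsion free for all $i$, $K$ and $\xi$ if and only if neither $\rhom$ nor $\rhom^{\,c}$ satisfies condition \textup{(iii)} of Theorem B. In that case they vanish for $i\neq2$.
\end{coro}

\begin{proof}
Poincar\'e duality exchanges $T_{v,i}$ and $T_{v^c,i}$, so it exchanges $\mf$ with the eigensystem $\mf^\vee$ of $\rhom^{\,c}$. It pairs the torsion of $H^2(X_K,\Zm_l)$ with that of $H^3(X_K,\Zm_l)$. So the condition is necessary by Theorem B. If it holds, the proof of Theorem B shows that neither $\mf$ nor $\mf^\vee$ occurs in $H^0$ or $H^1$ with coefficients in any $k$-representation of $K_l$. By duality, the mod $l$ cohomology at $\mf$ is concentrated in degree $2$. The integral cohomology is then free and concentrated in degree $2$.
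\end{proof}

\begin{rema}
By \eqref{eq-pol}, for minimal $\mf$ and $w\in\Sigma$ the character $\eta$ cannot be trivial at both $w$ and $w^c$. So, for any $d$, a minimal $\mf$ satisfying (iii) occurs in $H^1(X_K,k)$ for some $K$, and by duality it never occurs in $H^{2d-3}$.

Now let $d=3$ and $|\Sigma|\geq2$. Choose a set $\Sigma'\neq\Sigma,\Sigma^c$ made of one place from each pair $\{w,w^c\}$, $w\in\Sigma$, and a minimal $\mf$ with $\eta$ trivial on $\Sigma'$. Corollary \ref{coro-surface} gives freeness at $\mf$, although $S_\mf(v)$ always contains a segment of length $2$. In the setting of \cite{HT}, such an $\mf$ does occur in the cohomology. Indeed, by Theorem B it occurs for the algebra attached to $\Sigma'$. It then lifts to characteristic zero by \cite{Boy}, and it transfers to $B$ by \cite[\S\S VI.1--VI.2]{HT}.
\end{rema}

\section{The annihilator of the torsion}

Let $Q$ be as in Theorem A, and put $j=d-s$, so that $1\leq j\leq d-2$. Let $\Lambda=\Zm[1/q_v: v\in Q]$. For $v\in Q$, define a homomorphism of polynomial rings
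$$\psi_v:\Lambda[T_{v,1},\dots,T_{v,d}]\longrightarrow\Lambda[\alpha,e_1,\dots,e_j]$$
by requiring that it send $P_v(Y)$ to
$$(Y^j+e_1Y^{j-1}+\dots+e_j)\prod_{a=0}^{s-1}(Y-q_v^a\alpha).$$
Put $\psi=\bigotimes_{v\in Q}\psi_v$. Condition (i) of Theorem A says that $\psi(T)=0$.

\begin{lemm}\label{lem-tensor}
Let $v\in Q$ be prime to $l$, and put $q=q_v$. For $1\leq i\leq j$ let $\chi_i,\eta_i$ be unramified characters $F_v^\times\to k^\times$. Put $z_i=\eta_i(\varpi_v^{-1})$ and $a=\prod_i\chi_i(\varpi_v^{-1})$. Then the Hecke module of $GL_d(\OC_v)$-invariants in $\bigotimes_iI(\chi_i,\eta_i)$ has a one-dimensional subquotient with Satake parameters
$$a\cdot\{q^{j-1}z_1,\ q^{j-2}z_2,\ \dots,\ z_j,\ q^j,\ q^{j+1},\ \dots,\ q^{d-1}\}.$$
\end{lemm}

\begin{proof}
The tensor product is a space of functions $f(x)$ of $j$-tuples $x=(x_1,\dots,x_j)$ of nonzero vectors. Consider the subrepresentation of functions supported on linearly independent tuples. On it, define $f'(x)=\int f(x\nu)\,d\nu$, where $\nu$ runs over the upper unitriangular matrices in $GL_j(F_v)$. The integrand has compact support.

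The function $f'$ is invariant under these matrices, and replacing $x_i$ by $\varpi_vx_i$ multiplies it by $q^{j+1-2i}z_i$. So $f\mapsto f'$ is an equivariant map to a representation induced from an unramified character of the parabolic subgroup of type $(1,\dots,1,d-j)$. The spherical line of that representation has the stated Satake parameters. Finally, let $f$ be the spherical function equal to $1$ on the tuples that extend to a basis of $\OC_v^d$, and supported on their rescalings. At such a tuple, $f'$ is the volume of the group of integral unitriangular matrices, which is nonzero in $k$.
\end{proof}

\begin{prop}\label{prop-lower}
Suppose that $l\nmid|GL_d(\Fm_{q_x})|$ for all $x\in Q\cup\Sigma$. If $T$ kills the $l$-torsion of $H^{j+1}(X_K,\Zm_l)$ for every level $K$ maximal at $Q$, then $\psi(T)\equiv0\pmod l$.
\end{prop}

\begin{proof}
The hypothesis on $l$ implies those of Theorem B. For $v\in Q$ and $1\leq i\leq j$, choose arbitrary $a_v\in k^\times$ and $z_{v,i}\in k^\times\smallsetminus\{1,q_v^d\}$. Let $\chi_0$ be as in the proof of Proposition \ref{prop-exist}. Twisting the pair $(\chi_0,\chi_0^{-d})$ by characters of $\CC$, we find pairs $(\chi_i,\eta_i)$ that satisfy \eqref{eq-pol}, are unramified at $Q$, and have
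$$\eta_{i,w}=1\quad(w\in\Sigma),\qquad\eta_i(\Frob_v)=z_{v,i},\qquad\prod_i\chi_i(\Frob_v)=a_v\quad(v\in Q).$$
Put $I_i=\bigotimes_{v\in Q}I(\chi_{i,v},\eta_{i,v})$ and $I=I_1\otimes\dots\otimes I_j$. The group $G_Q=\prod_{v\in Q}GL(N_v)$ acts diagonally on $I$. Let $K_Q=\prod_{v\in Q}GL_d(\OC_v)$. We show that $T$ kills $I^{K_Q}$.

Fix $w\in\Sigma$ and put $R=\Sigma\smallsetminus\{w\}$, so that $U_R$ is definite. Write $[U_R]$ for $U_R(F^+)\backslash U_R(\Am^\infty)$. Proposition \ref{prop-exist} gives nonzero maps
$$\iota_i:I_i\otimes J_w\longrightarrow C^\infty([U_R],k),$$
which are equivariant for $G_Q\times GL(N_w)$ up to a twist at $w$. They are injective, because their sources are irreducible. By Proposition \ref{prop-up} they correspond to $G_Q$-maps
$$\gamma_i:I_i\longrightarrow\varinjlim_{K\supset D^1}H^1(X_K,k).$$

For $g=(g_1,\dots,g_j)\in U_R(\Am^{\infty,Q,w})^j$, define a $G_Q$-map $\gamma^g$ from $I$ to $\varinjlim_{K\supset D^1}H^j(X_K,k)$ by
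$$\gamma^g(f_1\otimes\dots\otimes f_j)=g_1\gamma_1(f_1)\cup\dots\cup g_j\gamma_j(f_j).$$
By Lemma \ref{lem-res} and Proposition \ref{prop-up}, for all $f\in I$ we have
\begin{equation}\label{eq-res}
\Res\bigl(\gamma^g(f)|_\Omega\bigr)=(\iota_1\otimes\dots\otimes\iota_j)(f\otimes b)\,(g_1,\dots,g_j).
\end{equation}

Let $f\in I^{K_Q}$. As the pro-order of $K_Q$ is prime to $l$, the class $\gamma^g(f)$ comes from a level $K$ that is maximal at $Q$. By hypothesis, $T$ kills its image under the Bockstein map
$$H^j(X_K,\Fm_l)\otimes k\longrightarrow H^{j+1}(X_K,\Zm_l)[l]\otimes k.$$
So $\gamma^g(Tf)=T\gamma^g(f)$ is a $k$-linear combination of reductions of integral classes. By Lemma \ref{lem-integral}, its restriction to $\Omega$ is zero.

By \eqref{eq-res}, the locally constant function $(\iota_1\otimes\dots\otimes\iota_j)(Tf\otimes b)$ on $[U_R]^j$ vanishes at every $g$ as above. These points are dense by weak approximation, so the function is zero. The $\iota_i$ are injective and $b\neq0$, hence $Tf=0$.

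By Lemma \ref{lem-tensor}, $T$ therefore vanishes modulo $l$ at the Satake parameters
$$S_v=a_v\cdot\{q_v^{j-1}z_{v,1},\ \dots,\ z_{v,j},\ q_v^j,\ \dots,\ q_v^{d-1}\},\qquad v\in Q.$$
As the $a_v$ and $z_{v,i}$ vary, the corresponding points $(\alpha,e_1,\dots,e_j)_{v\in Q}$ are Zariski dense in affine space over $k$. So $\psi(T)\equiv0\pmod l$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Poincar\'e duality pairs the torsion in degree $d+1-s$ with the torsion in degree $d-2+s$ for the dual local system. It acts on Satake parameters by $\lambda\mapsto q_v^{d-1}/\lambda$, which preserves segments. Multiplying $T$ by powers of the $T_{v,d}$ does not affect any of the three conditions. So we may assume that $n=d+1-s=j+1$.

Assume (i). The images and targets of the $\psi_v$ are flat over $\Lambda$, so $\ker\psi$ is generated by the ideals $\ker\psi_v$. Let $V$ be a model of $V_{\xi,\Zl}$ over a finite extension of $\Zm_l$. By Proposition \ref{prop-relation}, each $\ker\psi_v$ kills $H^j(X_K,V/l^m)$ for all $m$. For large $m$, the torsion of $H^{j+1}(X_K,V)$ is a quotient of this Hecke module. This proves (ii).

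Clearly (ii) implies (iii). If (iii) holds, Proposition \ref{prop-lower} shows that $\psi(T)$ is divisible by infinitely many primes. So $\psi(T)=0$, which is (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHTW} L.~A'Campo, B.~Hevesi, J.~A.~Thorne, D.~Whitmore, \emph{Local-global compatibility of automorphic Galois representations over CM fields at $p$}, arXiv:2607.11763.

\bibitem{BD} M.~Bertolini, H.~Darmon, \emph{Iwasawa's main conjecture for elliptic curves over anticyclotomic $\Zm_p$-extensions}, Ann. of Math. 162 (2005).

\bibitem{BW} A.~Borel, N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BZ} J.-F.~Boutot, T.~Zink, \emph{The $p$-adic uniformization of Shimura curves}, preprint, Bielefeld, 1995.

\bibitem{BoyInv} P.~Boyer, \emph{Monodromie du faisceau pervers des cycles \'evanescents de quelques vari\'et\'es de Shimura simples}, Invent. Math. 177 (2009).

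\bibitem{Boy} P.~Boyer, \emph{Sur la torsion dans la cohomologie des vari\'et\'es de Shimura de Kottwitz-Harris-Taylor}, J. Inst. Math. Jussieu 18 (2019); arXiv:1503.03303.

\bibitem{BoyCon} P.~Boyer, \emph{Construction of torsion cohomology classes for KHT Shimura varieties}, arXiv:1903.11000.

\bibitem{BoyIrr} P.~Boyer, \emph{Galois irreducibility implies cohomology freeness for KHT Shimura varieties}, J. \'Ec. polytech. Math. 10 (2023).

\bibitem{BoyLT} P.~Boyer, \emph{La cohomologie des espaces de Lubin-Tate est libre}, Duke Math. J. 172 (2023).

\bibitem{CS} A.~Caraiani, P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).

\bibitem{Clo} L.~Clozel, \emph{On the cohomology of Kottwitz's arithmetic varieties}, Duke Math. J. 72 (1993).

\bibitem{EG} M.~Emerton, T.~Gee, \emph{$p$-adic Hodge-theoretic properties of \'etale cohomology with mod $p$ coefficients, and the cohomology of Shimura varieties}, Algebra Number Theory 9 (2015).

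\bibitem{FGL} L.~Fargues, A.~Genestier, V.~Lafforgue, \emph{L'isomorphisme entre les tours de Lubin-Tate et de Drinfeld}, Progr. Math. 262, Birkh\"auser, 2008.

\bibitem{HL} L.~Hamann, S.~Y.~Lee, \emph{Torsion vanishing for some Shimura varieties}, arXiv:2309.08705.

\bibitem{HT} M.~Harris, R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. 151, Princeton, 2001.

\bibitem{Har} R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962).

\bibitem{Iha} Y.~Ihara, \emph{On modular curves over finite fields}, in Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press, 1975.

\bibitem{Ito} T.~Ito, \emph{Hasse invariants for some unitary Shimura varieties}, Oberwolfach Rep. 2 (2005).

\bibitem{Kos} T.~Koshikawa, \emph{Vanishing theorems for the mod $p$ cohomology of some simple Shimura varieties}, Forum Math. Sigma 8 (2020).

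\bibitem{Kot} R.~Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).

\bibitem{Lan} K.-W.~Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton, 2013.

\bibitem{LS} K.-W.~Lan, B.~Stroh, \emph{Nearby cycles of automorphic \'etale sheaves}, Compos. Math. 154 (2018).

\bibitem{Li} J.-S.~Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. Reine Angew. Math. 428 (1992).

\bibitem{Liu} Y.~Liu, \emph{Fourier--Jacobi cycles and arithmetic relative trace formula}, Camb. J. Math. 9 (2021).

\bibitem{MS} A.~M\'inguez, V.~S\'echerre, \emph{Repr\'esentations banales de $GL_m(D)$}, Compos. Math. 149 (2013).

\bibitem{PR} G.~Prasad, A.~S.~Rapinchuk, \emph{On the congruence kernel for simple algebraic groups}, Proc. Steklov Inst. Math. 292 (2016).

\bibitem{RSZ} M.~Rapoport, B.~Smithling, W.~Zhang, \emph{On Shimura varieties for unitary groups}, Pure Appl. Math. Q. 17 (2021).

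\bibitem{RZ} M.~Rapoport, T.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton, 1996.

\bibitem{Rib} K.~Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline\Qm/\Qm)$ arising from modular forms}, Invent. Math. 100 (1990).

\bibitem{SS} P.~Schneider, U.~Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. 105 (1991).

\bibitem{Tho} J.~A.~Thorne, \emph{Raising the level for $GL_n$}, Forum Math. Sigma 2 (2014).

\bibitem{Var} Y.~Varshavsky, \emph{$p$-adic uniformization of unitary Shimura varieties}, Publ. Math. IH\'ES 87 (1998).

\bibitem{YZ} X.~Yang, X.~Zhu, \emph{On the generic part of the cohomology of Shimura varieties of abelian type}, arXiv:2505.04329.

\end{thebibliography}

\end{document}
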